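\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\vcd}{vcd}
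\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{On the virtually cyclic dimension of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20J05, 55R35, 11F75}
\keywords{Arithmetic group, classifying space for a family, virtually cyclic
dimension, Bredon cohomology, virtual cohomological dimension}

\begin{abstract}
Let $\Gamma$ be an arithmetic subgroup of a linear algebraic group over $\Q$.
We determine the smallest dimension of a classifying space for $\Gamma$ with
virtually cyclic stabilizers. It equals $\vcd(\Gamma)-1$, $\vcd(\Gamma)$ or
$\vcd(\Gamma)+1$, and the centralizers in $\Gamma$ decide which. This answers a
question of L\"uck for all arithmetic groups. In particular, the dimension is
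$\binom n2+1$ for $\SL_n(\Z)$ and $g^2+1$ for $\Sp_{2g}(\Z)$. For virtually
abelian stabilizers of rank at most $k$ we obtain the upper bound
$\vcd(\Gamma)+k$, and we show that $\SL_n(\Z)$ attains it when $k\leq n-2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group and let $k\geq0$. We write $\cF_k$ for the family of subgroups
of $G$ that contain $\Z^r$ with finite index for some $r\leq k$. Thus $\cF_0$
consists of the finite subgroups and $\cF_1$ of the virtually cyclic ones. A
\emph{model for $E_{\cF_k}G$} is a $G$-CW-complex $Y$ with isotropy groups in
$\cF_k$ such that $Y^H$ is contractible for all $H\in\cF_k$. We denote by
$\gd_k(G)$ the least dimension of such a model. The number $\gd_0(G)$ is the
\emph{proper geometric dimension} of $G$, and $\gd_1(G)$ is its \emph{virtually
cyclic dimension}. The latter is of interest because the Farrell--Jones
conjecture expresses the $K$- and $L$-theory of group rings of $G$ as equivariant
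homology groups of $E_{\cF_1}G$.

The algebraic counterpart of $\gd_k(G)$ is the \emph{Bredon cohomological
dimension} $\cd_k(G)$. It is the projective dimension of the constant functor
$\Z$ among contravariant functors from the category of orbits $G/H$, $H\in\cF_k$,
to abelian groups. For every subgroup $L\leq G$ one has
\begin{equation}\label{eq:monotone}
\cd_k(L)\leq\cd_k(G)\leq\gd_k(G).
\end{equation}

It is always true that $\gd_1(G)\geq\gd_0(G)-1$ \cite{LW12}. L\"uck asked whether
also
\begin{equation}\label{eq:lueck}
\gd_1(G)\leq\gd_0(G)+1;
\end{equation}
see \cite{LW12,DP14}. This holds for hyperbolic groups \cite{JPL06}, virtually
polycyclic groups \cite{LW12} and mapping class groups of orientable surfaces
\cite{NP18}. For CAT(0) groups there is an analogous bound in terms of the
dimension of the CAT(0) space \cite{Lu09}, which covers uniform lattices. However,
Degrijse and Petrosyan \cite{DP14} showed that \eqref{eq:lueck} fails in general,
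even for groups of integer matrices.

By an \emph{arithmetic group} we mean a subgroup $\Gamma\leq\bG(\Q)$ that is
commensurable with $\bG(\Z)$, where $\bG$ is a linear algebraic group over $\Q$.
We do not assume that $\bG$ is connected or reductive. For lattices in semisimple
groups, $\gd_0$ equals the virtual cohomological dimension $\vcd$, by work of
Aramayona, Degrijse, Mart\'inez-P\'erez and Souto \cite{ADMS17} and of Lacoste
\cite{La19}. Much less was known about $\gd_1$. Degrijse, K\"ohl and Petrosyan
\cite{DKP15} proved that it is finite for all discrete subgroups of $\GL_n(\R)$,
and they built a four-dimensional model for $\SL_3(\Z)$. As far as we know,
$\gd_1(\SL_n(\Z))$ had not been determined for any $n\geq4$.

In this paper we compute $\gd_1$ for every arithmetic group $\Gamma$. A
\emph{cyclic class} is a commensurability class $\fc$ of infinite cyclic subgroups
of $\Gamma$. Its stabilizer under conjugation is denoted by $N(\fc)$. We will see
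that $N(\fc)$ contains the centralizer of a suitable member of $\fc$ with index at
most two. We call $\fc$ \emph{full} if $\vcd(N(\fc))=\vcd(\Gamma)$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an arithmetic group and let $d=\vcd(\Gamma)$. Then
$\cd_1(\Gamma)=\gd_1(\Gamma)$, and this number is
\begin{enumerate}
\item $d+1$, if $\Gamma$ has at least two full classes;
\item $d-1$, if $\Gamma$ has exactly one full class and
$\vcd(N(\fc))\leq d-2$ for every other cyclic class $\fc$;
\item $d$, in all remaining cases.
\end{enumerate}
In particular, $\Gamma$ satisfies \eqref{eq:lueck}.
\end{theorem}

Classes are not counted up to conjugacy here. The three cases are realized by
$\Z^2$, by $\Z$ and by the integral Heisenberg group, respectively. For virtually
polycyclic groups the same trichotomy is a theorem of L\"uck and Weiermann
\cite[Theorem~5.13]{LW12}. For semisimple groups it simplifies as follows.

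\begin{corollary}\label{cor:semisimple}
Let $\Gamma$ be an arithmetic subgroup of a semisimple group, and let
$d=\vcd(\Gamma)$. If some element of infinite order has a centralizer of virtual
cohomological dimension $d$, then $\gd_1(\Gamma)=d+1$. Otherwise
$\gd_1(\Gamma)=d$.
\end{corollary}

For Chevalley groups the answer depends only on whether the ring of integers has
a unit of infinite order.

\begin{theorem}\label{thm:chevalley}
Let $\bH$ be a split almost simple group over a number field $K$, and let
$\Gamma\leq\bH(K)$ be commensurable with $\bH(\mathcal O_K)$. Then
\[
\gd_1(\Gamma)=\begin{cases}
\vcd(\Gamma)+1&\text{if $K$ is $\Q$ or an imaginary quadratic field,}\\
\vcd(\Gamma)&\text{otherwise.}
\end{cases}
\]
In particular, $\gd_1(\SL_n(\Z))=\binom n2+1$ for $n\geq2$, and
$\gd_1(\Sp_{2g}(\Z))=g^2+1$ for $g\geq1$.
\end{theorem}

We also treat the larger families $\cF_k$. Upper bounds for these were known for
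abelian groups \cite{CMNP17}, CAT(0) groups \cite{Pr21} and mapping class groups
\cite{JLS24}.

\begin{theorem}\label{thm:abelian}
Let $k\geq0$. Every arithmetic group $\Gamma$ satisfies
$\gd_k(\Gamma)\leq\vcd(\Gamma)+k$. If $1\leq k\leq n-2$, then
\[
\cd_k(\SL_n(\Z))=\gd_k(\SL_n(\Z))=\tbinom n2+k.
\]
\end{theorem}

The method comes from the study of proper actions of mapping class groups.
Aramayona and Mart\'inez-P\'erez \cite{AMP14}, and then Hidber, S\'anchez
Salda\~na and Trujillo-Negrete \cite{HST20}, bound $\cd_0$ by adding, for each
finite subgroup, the dimension of its Weyl group to the length of its longest
chain of subgroups. They can estimate this sum because the Weyl groups are again
mapping class groups, up to commensurability. We replace finite subgroups by
commensurability classes of virtually abelian subgroups, and we show that their
normalizers are again arithmetic. This gives the upper bounds. The lower bounds
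come from the chains for which the sum is as large as possible.

Section~\ref{sec:prelim} contains the criterion, the results we quote, and the
estimate for Weyl groups. In Section~\ref{sec:aux} we deduce the upper bounds and
describe the cohomology in the top degree. Sections~\ref{sec:infinite}
and~\ref{sec:finite} show that this cohomology is non-zero when there are two full
classes. They deal with infinitely many and with finitely many orbits of full
classes, respectively. The results stated above are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:questions} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{A criterion in terms of Weyl groups and lengths}

Let $\cA_k(G)$ be the set of commensurability classes $[A]$ of subgroups
$A\in\cF_k$. We write $[A]\leq[B]$ if $A\cap B$ has finite index in $A$. The least
element of this poset is the class $\fe$ of the finite subgroups. Every class has
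a rank, and $\fa<\fa'$ implies $\rk\fa<\rk\fa'$. Hence the \emph{length}
$\lambda(\sigma)=p$ of a chain $\sigma=(\fa_0<\dots<\fa_p)$ satisfies
\begin{equation}\label{eq:length}
\lambda(\sigma)\leq k-\rk\fa_0.
\end{equation}
We regard $\sigma$ as a simplex of the order complex $Z$ of $\cA_k(G)$, on which
$G$ acts by conjugation. The stabilizer $N(\sigma)$ fixes this simplex pointwise.
Let $\cF_\sigma$ be the family of all $H\leq N(\sigma)$ with $H\in\cF_k$ and
$[H]\leq\fa_0$.

The next theorem plays the role that \cite[Theorem~3.3]{AMP14} plays in
\cite{HST20}. For $k=1$ it is the pushout construction of L\"uck and Weiermann
\cite{LW12}.

\begin{theorem}\label{thm:criterion}
For each $G$-orbit of chains choose a representative $\sigma$ and a model
$E_\sigma$ for $E_{\cF_\sigma}N(\sigma)$. Then there is a model $Y$ for
$E_{\cF_k}G$, with a filtration
$\emptyset=Y_{-1}\subseteq Y_0\subseteq\dots\subseteq Y_k=Y$, such that $Y_p$ is
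obtained from $Y_{p-1}$ by attaching the spaces
$G\times_{N(\sigma)}(E_\sigma\times\sigma)$, $\lambda(\sigma)=p$, along
$G\times_{N(\sigma)}(E_\sigma\times\partial\sigma)$. In particular,
\[
\gd_k(G)\leq\sup_\sigma\,\bigl(\dim E_\sigma+\lambda(\sigma)\bigr).
\]
\end{theorem}

\begin{proof}
For $H\in\cF_k$ let $Z_H\subseteq Z$ be the subcomplex of chains $\sigma$ with
$H\in\cF_\sigma$. It is spanned by the $H$-invariant classes $\fa\geq[H]$, so it
is a cone with apex $[H]$.

We construct $Y_p$ by induction, together with subcomplexes $Y(\sigma)$ for
$\lambda(\sigma)\leq p$, such that $gY(\sigma)=Y(g\sigma)$ and
\begin{equation}\label{eq:carrier}
Y(\sigma)^H\text{ is contractible whenever }\sigma\subseteq Z_H.
\end{equation}
Let $\sigma$ be a representative of length $p$, and let $Y(\partial\sigma)$ be the
union of the $Y(\tau)$ over its proper faces $\tau$. We claim that there is a
cellular $N(\sigma)$-map
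\[
f\colon E_\sigma\times\partial\sigma\longrightarrow Y(\partial\sigma)
\quad\text{with}\quad f(E_\sigma\times\tau)\subseteq Y(\tau)\text{ for all }\tau.
\]
Define $f$ on orbits of cells $e\times\tau$ in order of dimension. The stabilizer
$H$ of $e$ belongs to $\cF_\sigma$, so $\tau\subseteq Z_H$. The boundary of
$e\times\tau$ has already been mapped into $Y(\tau)^H$, which is contractible.
Hence $f$ extends cellularly, and the claim follows.

Put $Y(\sigma)=Y(\partial\sigma)\cup_f(E_\sigma\times\sigma)$, and extend the
construction equivariantly. Suppose that $\sigma\subseteq Z_H$. For each proper
face $\tau$, the map $f$ sends the contractible space $E_\sigma^H\times\tau$ to
the contractible space $Y(\tau)^H$. By the gluing lemma for homotopy equivalences,
$E_\sigma^H\times\partial\sigma\to Y(\partial\sigma)^H$ is a homotopy equivalence.
Therefore $Y(\sigma)^H\simeq E_\sigma^H\times\sigma$, which proves
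\eqref{eq:carrier}.

The stabilizer of a point of $Y(\sigma)\setminus Y(\partial\sigma)$ lies in
$\cF_\sigma$. So all isotropy groups of $Y$ lie in $\cF_k$, and $Y^H$ is the union
of the complexes $Y(\sigma)^H$ with $\sigma\subseteq Z_H$. These are contractible,
and $Y(\sigma)\cap Y(\tau)=Y(\sigma\cap\tau)$. The same gluing argument gives
$Y^H\simeq Z_H$, so $Y^H$ is contractible.
\end{proof}

\subsection{Dimensions of extensions and of lattices}

We write $h(R)$ for the Hirsch length of a virtually polycyclic group $R$. Recall
Mal'cev's theorem that solvable subgroups of $\GL_m(\Z)$ are polycyclic.

\begin{proposition}\label{prop:extensions}
Let $1\to R\to N\to\Lambda\to1$ be exact, with $R$ virtually polycyclic.
\begin{enumerate}
\item We have $\gd_0(N)\leq h(R)+\gd_0(\Lambda)$.
\item If $N$ and $\Lambda$ are virtually torsion-free and $\vcd(\Lambda)<\infty$,
then $\vcd(N)=h(R)+\vcd(\Lambda)$.
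\end{enumerate}
\end{proposition}

Part (1) combines Theorem~5.16 and Example~5.26 of \cite{Lu05}. Part (2) follows
from Fel'dman's theorem \cite[Theorem~5.5]{Bi81}, since a torsion-free virtually
polycyclic group is a Poincar\'e duality group of dimension its Hirsch length.

\begin{theorem}[Lacoste \cite{La19}]\label{thm:lacoste}
If $\Lambda$ is a lattice in the isometry group of a symmetric space of
non-compact type without Euclidean factors, then $\gd_0(\Lambda)=\vcd(\Lambda)$.
\end{theorem}

\subsection{The Borel--Serre compactification}

Let $\bG$ be a connected $\Q$-group. Its parabolic subgroups are connected and
self-normalizing, and they contain the radical $\Rad(\bG)$. The minimal parabolic
$\Q$-subgroups are conjugate under $\bG(\Q)$. The parabolic $\Q$-subgroups
containing a given minimal one correspond to the sets of simple $\Q$-roots
\cite{BT65}. We call a parabolic $\Q$-subgroup \emph{next-to-minimal} if it
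corresponds to a single simple root.

\begin{theorem}[Borel--Serre {\cite[\S\S7--9,\,11]{BS73}}]\label{thm:BS}
Let $\Gamma$ be a torsion-free arithmetic subgroup of a connected $\Q$-group
$\bG$, and let $d=\cd(\Gamma)$.
\begin{enumerate}
\item There is a finite $K(\Gamma,1)$, and $\bG$ has finitely many
$\Gamma$-conjugacy classes of parabolic $\Q$-subgroups.
\item If $\bP$ is a minimal parabolic $\Q$-subgroup, then $\Gamma\cap\bP$ is the
fundamental group of a closed aspherical $d$-manifold.
\item If $\bQ$ is next-to-minimal, then $\Gamma\cap\bQ$ is the fundamental group
of a compact aspherical $(d+1)$-manifold. Its boundary consists of the manifolds
in (2), one for each $(\Gamma\cap\bQ)$-conjugacy class of minimal parabolic
$\Q$-subgroups $\bP\subset\bQ$. The inclusions of the boundary components induce
the inclusions $\Gamma\cap\bP\leq\Gamma\cap\bQ$.
\end{enumerate}
\end{theorem}

The manifolds in (2) and (3) are quotients of closed faces of the Borel--Serre
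bordification. We also use that every arithmetic group is virtually torsion-free.
If $L$ has a finite $K(L,1)$ and $\cd(L)=d$, then $H^d(L;\Z L)\neq0$
\cite[VIII.6.7]{Br82}.

\subsection{Weyl groups in arithmetic groups}

Let $\Gamma\leq\bG(\Q)$ be arithmetic. It preserves a lattice in a faithful
rational representation. So we may assume that $\bG\leq\GL_m$ and that $\Gamma$
has finite index in $\bG\cap\GL_m(\Z)$. The group $\bG(\Q)$ commensurates
$\Gamma$, and therefore it acts on $\cA_k(\Gamma)$ by
$g[A]=[gAg^{-1}\cap\Gamma]$. Let $S(\sigma)$ be the stabilizer in $\bG(\Q)$ of a
chain $\sigma$, and let $\bN(\sigma)$ be its Zariski closure. Then
$N(\sigma)=\Gamma\cap S(\sigma)$. In particular, $N(g\sigma)$ is commensurable
with $gN(\sigma)g^{-1}$, so $\bG(\Q)$ permutes the full classes.

Let $\fa=[A]$, and let $\bA(\fa)$ be the identity component of the Zariski closure
of $A$. This is a connected commutative $\Q$-group. It depends only on $\fa$, so it
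is normalized by $S(\fa)$. The abelian group $\Gamma\cap\bA(\fa)$ is finitely
generated. Hence
\[
A(\fa)=\{a\in\Gamma\cap\bA(\fa): a^n\in A\text{ for some }n\geq1\}
\]
is a member of $\fa$. It too depends only on $\fa$, so it is normal in $N(\fa)$.
If $\fc$ is a cyclic class, then $A(\fc)$ has a characteristic infinite cyclic
subgroup. This subgroup is normal in $N(\fc)$, and its centralizer has index at
most two in $N(\fc)$.

\begin{lemma}\label{lem:algebraic}
For every chain $\sigma$ we have $\bN(\sigma)^\circ(\Q)\leq S(\sigma)$. In
particular, $N(\sigma)$ is an arithmetic subgroup of $\bN(\sigma)$.
\end{lemma}

\begin{proof}
For every $\fa\in\sigma$ we have $\bN(\sigma)^\circ\leq\bN(\fa)^\circ$, so it is
enough to treat a single class $\fa$. Write $\bA=\bA(\fa)=\mathbf T\times\mathbf V$
over $\Q$, with $\mathbf T$ a torus and $\mathbf V$ unipotent. Let $\mathbf Z$ be
the group of elements of $\bG$ that normalize $\bA$ and centralize $\mathbf T$. By
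the rigidity of tori, $\mathbf Z$ has finite index in the normalizer of $\bA$.

Let $D\leq\mathbf T(\Q)$ be the projection of $\Gamma\cap\bA$. Consider the
homomorphism
\[
j\colon\Gamma\cap\bA\longrightarrow U=(D\otimes\Q)\oplus\Lie(\mathbf V)(\Q),
\qquad j(a)=(a_s\otimes1,\ \log a_u),
\]
where $a=a_sa_u$ is the Jordan decomposition. Its kernel is finite. So two
subgroups of $\Gamma\cap\bA$ are commensurable exactly when their images span the
same subspace of $U$.

Let $\mathbf Z$ act trivially on the first summand of $U$ and by the adjoint
representation on the second. This is a $\Q$-rational representation. We have
$j(gag^{-1})=g\cdot j(a)$ whenever $g\in\mathbf Z(\Q)$ and both $a$ and $gag^{-1}$
lie in $\Gamma\cap\bA$. Hence $S(\fa)\cap\mathbf Z(\Q)=\mathbf Z'(\Q)$, where
$\mathbf Z'\leq\mathbf Z$ is the stabilizer of the span of $j(A(\fa))$. Since
$S(\fa)$ normalizes $\bA$, the subgroup $\mathbf Z'(\Q)$ has finite index in
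$S(\fa)$. Thus $\bN(\fa)^\circ\leq\mathbf Z'$, and the lemma follows.
\end{proof}

Let $\sigma=(\fa_0<\dots<\fa_p)$. The group $\bA(\fa_0)$ is contained in each of
the commutative groups $\bA(\fa_i)$. So $A(\fa_0)$ is contained in $N(\sigma)$,
and it is normal there. We define the \emph{Weyl group} of $\sigma$ as
\[
W(\sigma)=N(\sigma)/A(\fa_0).
\]
Moreover, $\bA(\fa_0)$ is a connected commutative normal subgroup of
$\bN(\sigma)$, so
\begin{equation}\label{eq:radical}
\bA(\fa_0)\leq\Rad(\bN(\sigma)^\circ).
\end{equation}

\begin{theorem}\label{thm:weyl}
For every chain $\sigma=(\fa_0<\dots<\fa_p)$ we have
\[
\gd_0(W(\sigma))\leq\vcd(N(\sigma))-\rk\fa_0.
\]
\end{theorem}

\begin{proof}
Write $N=N(\sigma)$ and $\bN=\bN(\sigma)$, and let
$\mathbf S=\bN^\circ/\Rad(\bN^\circ)$. The group $N$ acts on the semisimple group
$\mathbf S$ by conjugation. Hence it acts isometrically on the symmetric space $X$
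of maximal compact subgroups of $\mathbf S(\R)^\circ$. Let $R$ be the kernel and
$\Lambda$ the image of this action.

By Lemma~\ref{lem:algebraic}, $N\cap\bN^\circ$ is arithmetic in $\bN^\circ$. Its
image in $\mathbf S$ is then arithmetic, and so it is a lattice in $\mathbf S(\R)$
\cite[Chapter~4]{PR94}. The map $\mathbf S(\R)\to\operatorname{Isom}(X)$ has
compact kernel, and its image has finite index. It follows that $\Lambda$ is a
lattice in $\operatorname{Isom}(X)$ and that $N\cap\Rad(\bN^\circ)$ has finite
index in $R$. Thus $R$ is virtually polycyclic, and it contains $A(\fa_0)$ by
\eqref{eq:radical}.

So $W(\sigma)$ is an extension with kernel $R/A(\fa_0)$ and quotient $\Lambda$.
Proposition~\ref{prop:extensions} and Theorem~\ref{thm:lacoste} give
\[
\gd_0(W(\sigma))\leq h(R)-\rk\fa_0+\vcd(\Lambda)=\vcd(N)-\rk\fa_0.\qedhere
\]
\end{proof}

A subgroup of $N(\sigma)$ belongs to $\cF_\sigma$ exactly when its image in
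$W(\sigma)$ is finite. A model for $E_{\cF_0}W(\sigma)$ is therefore a model for
$E_{\cF_\sigma}N(\sigma)$. From now on we choose the spaces in
Theorem~\ref{thm:criterion} so that
\begin{equation}\label{eq:dimE}
\dim E_\sigma\leq\vcd(N(\sigma))-\rk\fa_0.
\end{equation}

\section{Some auxiliary results}\label{sec:aux}

In this section $\Gamma\leq\bG(\Q)$ is arithmetic and $d=\vcd(\Gamma)$.

\begin{proposition}\label{prop:upper}
We have $\gd_k(\Gamma)\leq d+k$ for all $k\geq0$. If $\Gamma$ has no full class,
then $\gd_1(\Gamma)\leq d$.
\end{proposition}

\begin{proof}
By \eqref{eq:length} and \eqref{eq:dimE}, every chain satisfies
$\dim E_\sigma+\lambda(\sigma)\leq d+k$. When $k=1$, the chains are $(\fe)$,
$(\fc)$ and $(\fe<\fc)$, with $\fc$ a cyclic class. For these, the sum is at most
$d$, $\vcd(N(\fc))-1$ and $\vcd(N(\fc))+1$, respectively. Both statements now
follow from Theorem~\ref{thm:criterion}.
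\end{proof}

The following bound is well known.

\begin{lemma}\label{lem:lower}
We have $\cd_1(\Gamma)\geq d-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:monotone} we may assume that $\Gamma$ is torsion-free. Evaluate a
projective resolution of the constant functor, of length $\cd_1(\Gamma)$, at the
orbit $\Gamma/1$. This gives a resolution of $\Z$ by summands of direct sums of
modules $\Z[\Gamma/C]$, with $C$ trivial or infinite cyclic. Such modules have
projective dimension at most one. Hence $d\leq\cd_1(\Gamma)+1$.
\end{proof}

Suppose now that $\Gamma$ is torsion-free and that $k\geq1$. For a
$\Z\Gamma$-module $M$ put
\[
C^p(M)=\prod_\sigma H^d(N(\sigma);M),
\]
where $\sigma$ runs over representatives for the $\Gamma$-orbits of chains of
length $p$ in $\cA_k(\Gamma)$ that \emph{begin with $\fe$}. We view an element of
$C^p(M)$ as a conjugation-invariant family $(x_\sigma)$ indexed by all such
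chains. For a chain $\sigma=(\fe<\fa_1<\dots<\fa_k)$, let $\partial_j\sigma$ be
the face obtained by omitting $\fa_j$.

\begin{proposition}\label{prop:top}
Let $\Gamma$ be torsion-free. There is a homomorphism
$\delta\colon C^{k-1}(M)\to C^k(M)$ of the form
\[
(\delta y)_\sigma=\sum_{j=1}^k\pm
\operatorname{res}^{N(\partial_j\sigma)}_{N(\sigma)}\,y_{\partial_j\sigma}
\]
with the following properties.
\begin{enumerate}
\item If $\delta$ is not surjective, then $\cd_k(\Gamma)\geq d+k$.
\item If $k=1$ and $\delta$ is not injective, then $\cd_1(\Gamma)\geq d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the model from Theorem~\ref{thm:criterion}, and let $\mathcal H^*$ be
the cohomology of $\Hom_\Gamma(C_*(Y),M)$. This is the Bredon cohomology of
$\Gamma$ with coefficients in the functor $\Gamma/H\mapsto M^H$. So it vanishes
above degree $\cd_k(\Gamma)$. The filtration of $Y$ gives a spectral sequence
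\[
E_1^{p,q}=\prod_{\lambda(\sigma)=p}
H^q\bigl(\Hom_{N(\sigma)}(C_*(E_\sigma),M)\bigr)
\ \Longrightarrow\ \mathcal H^{p+q},
\]
where the product is over orbit representatives. By \eqref{eq:dimE}, it is
concentrated in the region $0\leq p\leq k$, $q\leq d$, and only chains beginning
with $\fe$ contribute to the row $q=d$. For such a chain, $E_\sigma$ is a
contractible free $N(\sigma)$-complex. Thus $E_1^{p,d}=C^p(M)$.

Let $\delta$ be the differential $E_1^{k-1,d}\to E_1^{k,d}$. For
$\tau=\partial_j\sigma$, the attaching map
\[
(E_\sigma\times\tau,\ E_\sigma\times\partial\tau)\longrightarrow
(Y(\tau),\ Y(\partial\tau))
\]
is a non-equivariant homotopy equivalence on both members of the pair. This is
the case $H=1$ in the proof of Theorem~\ref{thm:criterion}. Up to a shift of
degree, it induces an $N(\sigma)$-chain map $C_*(E_\sigma)\to C_*(E_\tau)$ between
free resolutions of $\Z$ that lifts $\pm\mathrm{id}$. In cohomology this map is
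restriction, up to sign. So $\delta$ has the stated form.

The term $E_2^{k,d}$ is the upper right corner of the spectral sequence. Hence
$\mathcal H^{d+k}\cong\operatorname{coker}\delta$, which gives (1). If $k=1$,
there are only two columns, so $\mathcal H^d$ maps onto $E_2^{0,d}=\ker\delta$.
This gives (2).
\end{proof}

The last auxiliary result is a converse to the finiteness statement in
Theorem~\ref{thm:BS}(1).

\begin{lemma}\label{lem:cosets}
Suppose that $\bG$ is connected, and let $\bN$ be a $\Q$-subgroup such that
$\Gamma\backslash\bG(\Q)/\bN(\Q)$ is finite. Then $\bN$ is parabolic.
\end{lemma}

\begin{proof}
By weak approximation, $\bG(\Q)$ is dense in $\bG(\Q_p)$ for all but finitely many
primes $p$ \cite[Theorem~7.7]{PR94}. By Chebotarev's theorem we can choose such a
$p$ for which a maximal torus of $\bG$ splits over $\Q_p$.

The compact open subgroup $\bG(\Z_p)$ contains $\Gamma$. Every double coset
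$\bG(\Z_p)\,g\,\bN(\Q_p)$ is open, so it contains a point of $\bG(\Q)$. There are
therefore only finitely many of these double cosets, and $\bG(\Q_p)/\bN(\Q_p)$ is
compact. By \cite[Proposition~9.3]{BT65}, this compactness implies that $\bN$
contains a maximal connected $\Q_p$-split solvable subgroup of $\bG$. By the choice
of $p$, that subgroup is a Borel subgroup.
\end{proof}

\section{Attaining the bound of Theorem~\ref{thm:criterion} with infinitely many
orbits of full classes}\label{sec:infinite}

In this case a cardinality argument suffices.

\begin{theorem}\label{thm:infinite}
Let $\Gamma$ be a torsion-free arithmetic group with $\cd(\Gamma)=d$. If there are
infinitely many $\Gamma$-orbits of full classes, then $\cd_1(\Gamma)\geq d+1$.
\end{theorem}

\begin{proof}
Take $k=1$ and $M=\Z\Gamma$. The group $C^0(M)=H^d(\Gamma;\Z\Gamma)$ is countable,
because there is a finite $K(\Gamma,1)$.

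Let $\fc$ be a full class. By Lemma~\ref{lem:algebraic}, $N(\fc)$ is a torsion-free
arithmetic group, and $\cd(N(\fc))=d$. So $H^d(N(\fc);\Z N(\fc))\neq0$. As
$\Z N(\fc)$ is a direct summand of the $N(\fc)$-module $M$, we get
$H^d(N(\fc);M)\neq0$. Thus $C^1(M)$ is a product with infinitely many non-zero
factors, and it is uncountable. The map $\delta$ cannot be surjective, and
Proposition~\ref{prop:top}(1) applies.
\end{proof}

\section{Attaining the bound of Theorem~\ref{thm:criterion} with finitely many
orbits of full classes}\label{sec:finite}

Here the non-zero cohomology class comes from the Borel--Serre boundary. We state
the main step for all $k$, since it is also needed for Theorem~\ref{thm:abelian}.

\begin{proposition}\label{prop:boundary}
Let $L$ be a torsion-free arithmetic subgroup of a connected $\Q$-group $\bQ$, let
$d=\cd(L)$, and let $k\geq1$. Suppose that $\cA_k(L)$ contains a chain
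$\sigma=(\fe<\fa_1<\dots<\fa_k)$ whose stabilizers in $\bQ(\Q)$ satisfy
\[
S(\sigma)=\bP(\Q)\qquad\text{and}\qquad
S(\partial_j\sigma)=\bP_j(\Q)\quad(1\leq j\leq k),
\]
where $\bP$ is a minimal parabolic $\Q$-subgroup of $\bQ$ and every $\bP_j$ is
next-to-minimal. Then $\cd_k(L)\geq d+k$.
\end{proposition}

\begin{proof}
Take $M=\Ft$ with the trivial action, and let $\Sigma=\bQ(\Q)\sigma$. The map
$g\sigma\mapsto g\bP g^{-1}$ identifies $\Sigma$ with the set of minimal parabolic
$\Q$-subgroups of $\bQ$. By Theorem~\ref{thm:BS}, the set $L\backslash\Sigma$ is
finite, and for $\rho\in\Sigma$ the group $N(\rho)$ has a non-zero fundamental
class $z_\rho\in H_d(N(\rho);\Ft)$. So
\[
\varphi\colon C^k(\Ft)\longrightarrow\Ft,\qquad
\varphi(x)=\sum_{\rho\in L\backslash\Sigma}\langle x_\rho,z_\rho\rangle,
\]
is a non-zero homomorphism. We show that $\varphi\circ\delta=0$.

Let $y\in C^{k-1}(\Ft)$. Grouping the terms of $\varphi(\delta y)$ by faces gives
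\[
\varphi(\delta y)=\sum_{j=1}^k\ \sum_{\tau\in L\backslash\partial_j\Sigma}
\Bigl\langle y_\tau,\ \sum_{\rho}i_*z_\rho\Bigr\rangle.
\]
In the innermost sum, $\rho$ runs over the $N(\tau)$-orbits of chains in $\Sigma$
with $\partial_j\rho=\tau$, and $i\colon N(\rho)\to N(\tau)$ is the inclusion.

Write $\tau=g\,\partial_j\sigma$. The chains $\rho\in\Sigma$ with
$\partial_j\rho=\tau$ are those of $g\bP_j(\Q)\sigma$. They correspond to the
minimal parabolic $\Q$-subgroups of $g\bP_jg^{-1}$, and
$N(\tau)=L\cap g\bP_jg^{-1}$. By Theorem~\ref{thm:BS}(3), the innermost sum is the
class of the whole boundary of a compact manifold that is a $K(N(\tau),1)$. It is
therefore zero.

So $\delta$ is not surjective, and Proposition~\ref{prop:top}(1) applies.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $\Gamma$ be a torsion-free arithmetic subgroup of a connected $\Q$-group $\bG$,
with $\cd(\Gamma)=d$. Suppose that there are at least two full classes, and only
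finitely many $\Gamma$-orbits of them. Then $\cd_1(\Gamma)\geq d+1$.
\end{theorem}

\begin{proof}
We first show that some full class is not $\Gamma$-invariant. Otherwise $\Gamma$
has normal infinite cyclic subgroups $\langle a\rangle$ and $\langle b\rangle$ with
trivial intersection. They generate a copy of $\Z^2$ that is centralized by a
subgroup of finite index in $\Gamma$. The infinitely many cyclic classes of this
$\Z^2$ are full, and each has a finite $\Gamma$-orbit. This contradicts the
hypothesis.

Let $\fc$ be a full class that is not $\Gamma$-invariant, and put $\bN=\bN(\fc)$.
All classes in $\bG(\Q)\fc$ are full, so $\Gamma\backslash\bG(\Q)/S(\fc)$ is
finite. Since $S(\fc)\leq\bN(\Q)$, Lemma~\ref{lem:cosets} shows that $\bN$ is
parabolic. In particular it is connected, so $S(\fc)=\bN(\Q)$ by
Lemma~\ref{lem:algebraic}. We have $\bN\neq\bG$, because $\fc$ is not invariant.

Choose a minimal parabolic $\Q$-subgroup $\bP\leq\bN$. Some simple $\Q$-root lies
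outside the set of roots that defines $\bN$. The corresponding next-to-minimal
subgroup $\bQ\geq\bP$ satisfies $\bQ\cap\bN=\bP$. Put $L=\Gamma\cap\bQ$. Then
$\cd(L)=d$ by Theorem~\ref{thm:BS}(2). By \eqref{eq:radical} we have
$A(\fc)\leq\Rad(\bN)\leq\bP$, so $\fc$ is a cyclic class of $L$.

The stabilizer in $\bQ(\Q)$ of the chain $(\fe<\fc)$ is $\bP(\Q)$, and that of its
face $(\fe)$ is $\bQ(\Q)$. Proposition~\ref{prop:boundary} with $k=1$ gives
$\cd_1(L)\geq d+1$. We conclude by \eqref{eq:monotone}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{General arithmetic groups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma'$ be a torsion-free subgroup of finite index in $\Gamma\cap\bG^\circ$.
Intersection with $\Gamma'$ identifies the cyclic classes of $\Gamma$ with those of
$\Gamma'$, and it preserves fullness. We distinguish three cases.

\medskip\noindent\textbf{Case 1: there are at least two full classes.}
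By Theorem~\ref{thm:infinite} or Theorem~\ref{thm:finite}, we have
$\cd_1(\Gamma')\geq d+1$. With \eqref{eq:monotone} and
Proposition~\ref{prop:upper}, this gives $\cd_1(\Gamma)=\gd_1(\Gamma)=d+1$.

\medskip\noindent\textbf{Case 2: there is no full class.}
Proposition~\ref{prop:upper} gives $\gd_1(\Gamma)\leq d$. For the group $\Gamma'$
and the module $M=\Z\Gamma'$ we have $C^1(M)=0$ and $C^0(M)\neq0$. So
$\cd_1(\Gamma')\geq d$ by Proposition~\ref{prop:top}(2). Hence
$\cd_1(\Gamma)=\gd_1(\Gamma)=d$.

\medskip\noindent\textbf{Case 3: there is exactly one full class $\fc_0$.}
Then $\fc_0$ is $\Gamma$-invariant. Let $m$ be the maximum of $d-1$ and of the
numbers $\vcd(N(\fc))+1$ for cyclic classes $\fc\neq\fc_0$. The theorem asserts
that $\cd_1(\Gamma)=\gd_1(\Gamma)=m$.

For the upper bound, note that the chain $\sigma=(\fe<\fc_0)$ has
$N(\sigma)=\Gamma$. In Theorem~\ref{thm:criterion} we may take $E_\sigma=E_\fe$,
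with the identity as the attaching map at the vertex $\fe$. Then $Y(\sigma)$ is the
mapping cylinder of a cellular $\Gamma$-map $E_\fe\to E_{\fc_0}$. Collapsing this
cylinder onto $E_{\fc_0}$ does not change the $\Gamma$-homotopy type of $Y$. The
cells that remain come from the chains $(\fc_0)$, $(\fc)$ and $(\fe<\fc)$, with
$\fc\neq\fc_0$. By \eqref{eq:dimE}, they have dimension at most $m$.

For the lower bound, let $\langle a\rangle\in\fc_0$ be normal in $\Gamma$, and let
$\fc\neq\fc_0$. The element $a$ commutes with every square in $\Gamma$, so
$a\in N(\fc)$. Hence $\fc$ and $\fc_0$ are two distinct cyclic classes of the
arithmetic group $N(\fc)$. Both are invariant under $N(\fc)$, so both are full in
it. Case 1 gives $\cd_1(N(\fc))=\vcd(N(\fc))+1$. By \eqref{eq:monotone} and
Lemma~\ref{lem:lower}, we get $\cd_1(\Gamma)\geq m$.

\medskip
Finally, $d\leq\gd_0(\Gamma)$, so \eqref{eq:lueck} holds in all cases.
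\end{proof}

\subsection{Semisimple groups}

\begin{proof}[Proof of Corollary~\ref{cor:semisimple}]
A full class exists exactly when some element of infinite order has a centralizer
of virtual cohomological dimension $d$. By Theorem~\ref{thm:main}, it remains to
exclude that there is exactly one full class $\fc$. Such a class would be fixed by
$\bG(\Q)$, whose Zariski closure contains $\bG^\circ$. By \eqref{eq:radical}, the
non-trivial group $\bA(\fc)$ would lie in $\Rad(\bG^\circ)$, which is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chevalley}]
The group $\Gamma$ is arithmetic in the Weil restriction of $\bH$ to $\Q$. Let
$\ell$ be the rank of $\bH$, let $\nu$ be the number of positive roots, and let $u$
be the rank of $\mathcal O_K^\times$. Then $K$ has $u+1$ archimedean places, and
$u=0$ exactly when $K$ is $\Q$ or imaginary quadratic.

For an archimedean place $w$, the symmetric space $X_w$ of $\bH(K_w)$ is
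irreducible of rank $\ell$ and dimension $[K_w:\R]\,\nu+\ell$. Put $X=\prod_wX_w$.
By Theorem~\ref{thm:BS}(2), $d=\vcd(\Gamma)$ is the Hirsch length of the
intersection of $\Gamma$ with a Borel $K$-subgroup. Thus
\[
d=[K:\Q]\,\nu+u\ell=\dim X-\ell.
\]

Suppose that $u=0$. The intersection of $\Gamma$ with a maximal unipotent
$K$-subgroup is then a torsion-free nilpotent group of Hirsch length $d$. It has
non-trivial centre, so $\gd_1(\Gamma)=d+1$ by Corollary~\ref{cor:semisimple}. The
values for $\SL_n(\Z)$ and $\Sp_{2g}(\Z)$ follow.

Suppose now that $u\geq1$. Let $c\in\Gamma$ have infinite order, and let $C$ be
its centralizer in $\Gamma$. By Corollary~\ref{cor:semisimple}, we must show that
$\vcd(C)<d$. Let $v\in\bH(K)$ be the unipotent part of $c$.

\medskip\noindent\textbf{Case I: $v\neq1$.}
By \cite[Proposition~3.1]{BT71}, there is a parabolic $K$-subgroup $\bQ$ that
contains the centralizer of $v$ and whose unipotent radical $\mathbf U$ contains
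$v$. In particular $C\leq L=\Gamma\cap\bQ$. Let $R$ be the polycyclic group
$\Gamma\cap\Rad(\bQ)$.

Choose a $K$-cocharacter $\mu$ of $\Rad(\bQ)$ whose weights on $\Lie(\mathbf U)$
are all positive, and a unit $\varepsilon$ of infinite order. Some positive power
of $\mu(\varepsilon)$ lies in $R$. No positive power of $\mu(\varepsilon)$
commutes with $v$, since none has the eigenvalue $1$ on $\Lie(\mathbf U)$.
Therefore $C\cap R$ has infinite index in $R$, and $h(C\cap R)<h(R)$. The quotient
$L/R$ is arithmetic, so Proposition~\ref{prop:extensions}(2) gives
\[
\vcd(C)\leq h(C\cap R)+\vcd(L/R)<h(R)+\vcd(L/R)=\vcd(L)\leq d.
\]

\medskip\noindent\textbf{Case II: $v=1$.}
Then $c$ is semisimple and not central. The identity component $\mathbf C$ of its
centralizer is a proper reductive $K$-subgroup of $\bH$. For each archimedean place
$w$, choose a Cartan involution of $\Lie\bH(K_w)$ that preserves
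$\Lie\mathbf C(K_w)$. The orbit $X'_w$ of the corresponding point under
$\mathbf C(K_w)^\circ$ is a complete totally geodesic submanifold of $X_w$. It is a
proper submanifold, because the $(-1)$-eigenspace of the involution generates the
simple Lie algebra $\Lie\bH(K_w)$.

By a theorem of Berndt and Olmos \cite{BO18}, a proper totally geodesic
submanifold of an irreducible symmetric space has codimension at least the rank.
So $X'_w$ has codimension at least $\ell$. A subgroup of finite index in $C$ acts
properly on the contractible manifold $\prod_wX'_w$. Hence
\[
\vcd(C)\leq\dim X-(u+1)\ell<d.\qedhere
\]
\end{proof}

\subsection{Virtually abelian stabilizers}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
The upper bound is Proposition~\ref{prop:upper}. Let $1\leq k\leq n-2$, and put
$s=n-k-1\geq1$. Let $\bQ\leq\SL_n$ be the stabilizer of the partial flag
\[
\langle e_1\rangle\subset\langle e_1,e_2\rangle\subset\dots\subset
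\langle e_1,\dots,e_s\rangle,
\]
and let $L$ be its intersection with the principal congruence subgroup of level
$3$. Then $L$ is torsion-free, and $\cd(L)=\vcd(\SL_n(\Z))=\binom n2$ by
Theorem~\ref{thm:BS}(2).

Let $V$ be the space of linear forms on $\Q^n$ that vanish on $e_1,\dots,e_s$. It
has dimension $k+1$. The transvections $t_f(x)=x+f(x)e_1$, for $f\in V$, form a
subgroup of $\bQ(\Q)$ isomorphic to $V$. If $g\in\bQ(\Q)$ and $ge_1=\chi e_1$, then
$gt_fg^{-1}=t_{\chi f\circ g^{-1}}$.

For a proper subspace $U\subset V$, let $\fa_U\in\cA_k(L)$ be the class of
$L\cap\{t_f:f\in U\}$. The map $U\mapsto\fa_U$ is injective, order-preserving and
$\bQ(\Q)$-equivariant. The parabolic $\Q$-subgroups of $\bQ$ are the stabilizers of
the flags in $V$. Complete flags give the minimal ones, and flags with one term
missing give the next-to-minimal ones.

So for a complete flag $0\subset U_1\subset\dots\subset U_k\subset V$, the chain
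$(\fe<\fa_{U_1}<\dots<\fa_{U_k})$ satisfies the hypothesis of
Proposition~\ref{prop:boundary}. Thus $\cd_k(L)\geq\binom n2+k$, and we conclude by
\eqref{eq:monotone}.
\end{proof}

\section{Questions and closing remarks}\label{sec:questions}

Theorem~\ref{thm:main} settles the case $k=1$ completely. For $k\geq2$ we have the
upper bound for all arithmetic groups, but we have shown it to be exact only in
the range given in Theorem~\ref{thm:abelian}.

\begin{question}
What is $\gd_k(\SL_n(\Z))$ for $k\geq n-1$?
\end{question}

We used integrality to find a normal subgroup $A(\fa)$ of $N(\fa)$ in each class
$\fa$. This step fails in $\SL_2(\Z[1/p])$, where a unipotent element is conjugate
to a proper power of itself.

\begin{question}
Is there a description of $\gd_1$, in the manner of Theorem~\ref{thm:main}, for
$S$-arithmetic groups over number fields?
\end{question}

\begin{remark}
By Margulis' arithmeticity theorem \cite[Chapter~IX]{Ma91},
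Corollary~\ref{cor:semisimple} applies to every irreducible lattice in a connected
centre-free semisimple Lie group that has real rank at least two and no compact
factors.
\end{remark}

\end{document}
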